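\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PropR}{\textup{\textbf{(R)}}}
\newcommand{\glie}{\mathfrak{g}}
\newcommand{\clie}{\mathfrak{c}}
\newcommand{\elie}{\mathfrak{e}}
\newcommand{\mlie}{\mathfrak{m}}
\newcommand{\rlie}{\mathfrak{r}}
\newcommand{\slie}{\mathfrak{s}}
\newcommand{\tlie}{\mathfrak{t}}
\newcommand{\ulie}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sllie}{\mathfrak{sl}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SP}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
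\newcommand{\tensor}{\otimes}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem{question}[prop]{Question}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Generic sums of commuting nilpotent elements]
{Generic sums of commuting nilpotent elements in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=X+tY$ be the generic linear combination of two commuting nilpotent
matrices over a field of characteristic $p$. McNinch proved that $X$ and $Y$ lie
in the Lie algebra of the unipotent radical of the centralizer of $A$ when $p=0$
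or $A^{p-1}=0$. With no hypothesis on $A$, we determine what $X$ and $Y$ can be
modulo this radical. On the multiplicity space of the Jordan blocks of size $d$
one has $Y^q=0$, where $q$ is the $p$-part of $d$, and there is no other
constraint. The same description holds for every simple group in very good
characteristic, with a Dynkin index in place of $d$. Finally we list, in all
characteristics, the reductive groups for which McNinch's conclusion holds for
every commuting pair.
\end{abstract}

\maketitle

Fix a field $K$ of characteristic $p\ge0$, an indeterminate $t$, and an
algebraically closed field $k\supset K(t)$. Let $G$ be a connected reductive
$K$-group with Lie algebra $\glie$. Groups are identified with their $k$-points.
In particular, the centralizer $C(A)$ in $G$ of an element $A\in\glie$ is given
its reduced structure. Put
\[
  \rlie(A)=\Lie R_uC(A).
\]
The following question of Pevtsova is the subject of McNinch's paper \cite{Mc}.

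\begin{question}\label{question}
Suppose that $X,Y\in\glie(K)$ are nilpotent and commute, and put $A=X+tY$. Under
what conditions do $X$ and $Y$ belong to $\rlie(A)$?
\end{question}

McNinch shows that they do if $G=\GL(V)$ and either $p=0$ or $A^{p-1}=0$, and that
the same is then true of $aX+bY$ for $(a:b)$ in some non-empty open subset of
$\Proj^1$. He transfers this to semisimple groups having a suitable
representation; for the adjoint representation he assumes $p>2h-2$, where $h$ is
the Coxeter number. He also gives a counterexample, in which $A$ has two Jordan
blocks of the same size, divisible by $p$.

I prove three theorems here. For an integer $n\ge1$, write $q(n)$ for the largest
power of $p$ dividing $n$, with $q(n)=1$ if $p=0$.

The main result, Theorem \ref{thm:GL}, concerns $\GL(V)$ and makes no assumption
on $p$ or on $A$. The quotient $C(A)/R_uC(A)$ is a product of groups
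$\GL(V_{(d)})$, where $\dim V_{(d)}$ is the number of Jordan blocks of $A$ of size
$d$. The theorem says that
\[
  X^{q(d)}=Y^{q(d)}=0\quad\text{on }V_{(d)}\text{ for every }d,
\]
and that every action of $Y$ allowed by these equations occurs. Thus
$X,Y\in\rlie(A)$ unless some block size is both repeated and divisible by $p$.

Theorem \ref{thm:simple} is the corresponding statement for all simple groups in
very good characteristic. In the exceptional types, exactly four orbits admit a
counterexample: $\tA_4+\tA_2$ in $\tE_7$ for $p=5$, and for $p=7$ the orbit
$\tA_6$ in $\tE_7$ and the orbits $\tA_6$ and $\tA_6+\tA_1$ in $\tE_8$.

Theorem \ref{thm:all} determines all pairs $(G,p)$, bad primes and inseparable
isogenies included, for which $X,Y\in\rlie(A)$ always holds. For $p>0$, the
condition is $p>n/2$ for $\GL_n$, and $p\ge11$ for $\tE_8$.

The results apply equally to any number of commuting elements. They also hold on
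an explicit open set, namely at every linear combination whose orbit has maximal
dimension. The first section sets this up, and the second recalls the structure of
nilpotent centralizers. The three theorems are proved in the remaining sections.

Let me describe the closest earlier work apart from \cite{Mc}. Levy, Ngo and
\v{S}ivic \cite[\S2.1]{LNS} consider the set called $\clie'(A)$ below. They prove
that it lies in $\rlie(A)$ for the classical Lie algebras, assuming that $p=0$ or
that all Jordan blocks of $A$ have size less than $p$ \cite[Lemma 2.1]{LNS}.
Premet \cite[\S\S3.1--3.2]{Pr} proves in good characteristic that the identity
component of $C(A)$ is solvable if \emph{all} nilpotent elements commuting with
$A$ lie in the closure of the orbit of $A$. The tangent space argument in Lemma
\ref{lem:tangent} is his. He also observed that in small characteristic $A+N$ can
be conjugate to $A$ for a non-zero $N$ in the reductive part of the centralizer,
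and his case analysis has to deal with this. I claim no novelty for individual
examples of that phenomenon; the point here is to find all such $N$.

\section{Subspaces of commuting nilpotent elements}

Write $\Orbit_A$ for the orbit of $A\in\glie$ and $\clie(A)$ for its centralizer
in $\glie$. In any characteristic, the nilpotent elements form a closed set, which
is the union of the Lie algebras of the maximal connected unipotent subgroups.
There are finitely many nilpotent orbits, and each is stable under $k^\times$; see
\cite[2.7--2.10]{Ja}. Linear combinations of commuting nilpotent elements are
nilpotent.

\subsection{Elements with maximal orbit}

For nilpotent $A$, put
\[
  \clie'(A)=\{B\in\clie(A)\mid A+kB\subset\overline{\Orbit_A}\}.
\]
Each $B\in\clie'(A)$ is nilpotent, since $B=(A+B)-A$.

Let $\elie\subset\glie$ be a subspace consisting of pairwise commuting nilpotent
elements. As $\elie$ is irreducible, a unique orbit $\Orbit$ meets it in a dense
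set. Then $\elie\subset\overline{\Orbit}$. The set $\elie^\circ=\elie\cap\Orbit$
is open in $\elie$, and it consists of the elements of $\elie$ whose orbit has
maximal dimension.

\begin{lem}\label{lem:maximal}
\begin{enumerate}
\item If $A\in\elie^\circ$, then $\elie\subset\clie'(A)$. Conversely, if $A$ is
nilpotent and $B\in\clie'(A)$, then $A\in(kA+kB)^\circ$.
\item The set $\{A\in\elie^\circ\mid\elie\subset\rlie(A)\}$ is closed in
$\elie^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) is clear. For the second, the closed cone
$\overline{\Orbit_A}$ contains $A+kB$, so it contains $kA+kB$.

For (2), it suffices to show that $Z=\{(A,B)\mid B\in\rlie(A)\}$ is closed in
$\Orbit\times\glie$. Fix $A_0\in\Orbit$. Orbit maps are flat, so the surjection
\[
  G\times\glie\to\Orbit\times\glie,\qquad(g,B)\mapsto(\Ad(g)A_0,B)
\]
is open. The preimage of $Z$ is defined by the closed condition
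$\Ad(g^{-1})B\in\rlie(A_0)$. Hence $Z$ is closed.
\end{proof}

Given commuting nilpotent $X,Y\in\glie(K)$, take $\elie=kX+kY$ and define
\begin{equation}\label{eq:U}
  \U=\{(a:b)\in\Proj^1\mid aX+bY\in\elie^\circ\}.
\end{equation}
This set is open and non-empty. Part (1) of the next result is essentially in
\cite[\S1.2]{Mc}.

\begin{prop}\label{prop:generic}
\begin{enumerate}
\item $(1:t)\in\U$. In particular, $X,Y\in\clie'(X+tY)$.
\item $X,Y\in\rlie(X+tY)$ if and only if $X,Y\in\rlie(aX+bY)$ for every
$(a:b)\in\U$.
\end{enumerate}
\end{prop}

\begin{proof}
The orbit of $t$ under $\Gamma=\Aut(k/K)$ is infinite. So $(1:t)$ lies in every
non-empty $\Gamma$-stable open subset of $\Proj^1$. Let $\U'\subset\U$ be the set
where $\elie\not\subset\rlie(aX+bY)$; it is open by Lemma \ref{lem:maximal}(2).
Since $G$, $X$ and $Y$ are defined over $K$, both $\U$ and $\U'$ are
$\Gamma$-stable. Thus $(1:t)\in\U$, and $(1:t)\in\U'$ unless $\U'$ is empty.
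\end{proof}

\begin{rem}\label{rem:translate}
This turns Question \ref{question} into the comparison of $\clie'(A)$ with
$\rlie(A)$. If $\clie'(A)\subset\rlie(A)$, then $X,Y\in\rlie(X+tY)$ for every pair
with $X+tY\in\Orbit_A$.

Conversely, suppose that $A,B\in\glie(K)$, with $B\in\clie'(A)$ and
$B\notin\rlie(A)$. Take $X=A$ and $Y=B$. Then $(1:0)\in\U$ by Lemma
\ref{lem:maximal}(1). So $X+tY\in\Orbit_A$, and $X,Y$ do not both lie in
$\rlie(X+tY)$.

Our results on $\clie'(A)$ and $\rlie(A)$ are valid over any algebraically closed
field, and both sets are compatible with extensions of such fields. So when $K$ is
algebraically closed, the pairs $(A,B)$ found below can be chosen in $\glie(K)$.
\end{rem}

\subsection{Changing the group}

Consider the following property of $G$:
\begin{itemize}
\item[\PropR] $\clie'(A)\subset\rlie(A)$ for every nilpotent $A\in\glie$.
\end{itemize}

\begin{lem}\label{lem:change}
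\begin{enumerate}
\item The sets $\clie'(A)$ and $\rlie(A)$ are unchanged if $G$ is replaced by
$(G,G)$. Their formation commutes with direct products.
\item Let $\pi:\widetilde G\to G$ be a central isogeny. Then $d\pi$ is a bijection
between the sets of nilpotent elements. For nilpotent $A\in\Lie\widetilde G$,
\[
  d\pi(\rlie(A))=\rlie(d\pi A)\quad\text{and}\quad
  d\pi(\clie'(A))\subset\clie'(d\pi A),
\]
with equality if $\pi$ is separable. Hence \PropR{} for $G$ implies \PropR{} for
$\widetilde G$, and the converse holds if $\pi$ is separable.
\item If $G$ satisfies \PropR, so does every Levi subgroup of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $G$ is the product of $(G,G)$ and a central torus, and all
unipotent subgroups lie in $(G,G)$.

For (2), the elements of $\ker d\pi$ are central and semisimple. By uniqueness of
the Jordan decomposition, $d\pi$ is injective on nilpotent elements. Comparing
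dimensions, we get $d\pi(\Lie R)=\Lie\pi(R)$ for every connected unipotent
subgroup $R$. Taking $R$ maximal gives surjectivity on nilpotent elements.
Injectivity also gives $\pi^{-1}C(d\pi A)=C(A)$, so $\pi$ maps $R_uC(A)$ onto
$R_uC(d\pi A)$. This proves the formula for $\rlie$. The inclusion for $\clie'$ is
clear, and $d\pi$ is an isomorphism when $\pi$ is separable. The last assertion
follows, using once more the injectivity on nilpotent elements.

For (3), let $L=C_G(S)$ with $S$ a torus. Let $A\in\Lie L$ be nilpotent, and let
$B$ lie in the set $\clie'(A)$ formed in $L$. Then $B$ lies in the set formed in
$G$, so $B\in\Lie R$ with $R=R_uC_G(A)$. The torus $S$ normalizes $R$, and
$B\in(\Lie R)^S=\Lie(R\cap L)$ by \cite[9.2]{Bo}. As $R\cap L$ is a normal
unipotent subgroup of $C_L(A)$, we get $B\in\Lie R_uC_L(A)$.
\end{proof}

\section{Background on nilpotent centralizers}

\subsection{The group $\GL(V)$}

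Put $J_d=k[z]/(z^d)$. For nilpotent $A\in\gl(V)$, the Jordan form gives a
decomposition
\begin{equation}\label{eq:jordan}
  V=\bigoplus_{d\ge1}W_d\tensor J_d,\qquad A=\bigoplus_{d\ge1}1\tensor z,
\end{equation}
where $\dim W_d$ is the multiplicity of $d$ in the partition of $A$. An intrinsic
version of $W_d$ is
\[
  V_{(d)}=\ker A^d\big/\bigl(\ker A^{d-1}+A\ker A^{d+1}\bigr).
\]
Indeed, inspecting one block at a time shows that $W_d\tensor1$ maps
isomorphically onto $V_{(d)}$. The non-zero $V_{(d)}$ are the central simple
modules of Harima and Watanabe \cite{HW}.

Each $B\in\clie(A)$ induces an endomorphism $B_{(d)}$ of $V_{(d)}$. The resulting
homomorphism of associative algebras $\clie(A)\to\prod_d\End(V_{(d)})$ has the
section $(N_d)\mapsto\bigoplus N_d\tensor1$. The $J_d$ are pairwise non-isomorphic
indecomposable $k[z]$-modules, so the kernel is the Jacobson radical. Since $C(A)$
is the unit group of $\clie(A)$, we have $C(A)/R_uC(A)=\prod_d\GL(V_{(d)})$ and
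\begin{equation}\label{eq:radical}
  \rlie(A)=\{B\in\clie(A)\mid B_{(d)}=0\text{ for all }d\}.
\end{equation}

\subsection{Simple groups}\label{sub:background-simple}

By a simple group I mean a semisimple group with irreducible root system. Let $G$
be simple, and let $p$ be very good: that is, $p$ is zero or a good prime, and
$p\nmid n+1$ in type $\tA_n$. For nilpotent $A\in\glie$, the following facts can
be found in \cite[\S\S2, 4, 5]{Ja}.

The orbit map is separable. Thus $\Lie C(A)=\clie(A)$, and the tangent space to
$\Orbit_A$ at $A$ is $[\glie,A]$.

Let $S$ be a maximal torus of $C(A)$ and put $L=C_G(S)$. Then $S$ is the connected
centre of the Levi subgroup $L$, and $A$ is distinguished in $\Lie L$. There is a
cocharacter $\chi$ of $(L,L)$ with $\Ad(\chi(s))A=s^2A$; it is said to be
associated with $A$. Let $M$ be the identity component of the centralizer of
$\chi$ in $C(A)$, and put $\mlie=\Lie M$. Then $M$ is reductive with maximal torus
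$S$, and
\[
  \clie(A)=\mlie\oplus\rlie(A).
\]
Here $\mlie$ is the zero weight space of $\chi$ in $\clie(A)$, and $\rlie(A)$ is
the sum of the positive weight spaces.

Suppose that $G$ is $\SL(V)$, $\SP(V)$ or $\SO(V)$. One can choose
\eqref{eq:jordan} so that $\chi$ has weight $2i+1-d$ on $W_d\tensor z^i$, and $M$
is the product of a central torus and of groups $G_d$ acting on the $W_d$
\cite[\S3]{Ja}. For $\SL(V)$ one has $G_d=\SL(W_d)$. Otherwise $G_d$ is $\SP(W_d)$
or $\SO(W_d)$, of the same kind as $G$ for odd $d$ and of the other kind for even
$d$. In all three cases, the dimension of a nilpotent orbit depends only on its
partition.

\section{The main result}

In this section $G=\GL(V)$, and $p$ is arbitrary.

\subsection{Families of bounded rank}

We use a variant of the usual description of the tangent space to a determinantal
variety.

\begin{lem}\label{lem:rank}
Let $m\ge1$, and let $T(s)$ be a polynomial with coefficients in $\End(V)$ such
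that $T(s)\equiv T_0+s^mT_1\pmod{s^{m+1}}$. If $\rank T(s)\le\rank T_0$ for all
$s\in k$, then $T_1(\ker T_0)\subset T_0V$.
\end{lem}

\begin{proof}
Let $v\in\ker T_0$, and choose $w_1,\dots,w_r$ such that the $T_0w_i$ form a basis
of $T_0V$. The polynomial $T(s)w_1\wedge\dots\wedge T(s)w_r\wedge T(s)v$ vanishes
identically. Its coefficient of $s^m$ is
$T_0w_1\wedge\dots\wedge T_0w_r\wedge T_1v$. Hence $T_1v\in T_0V$.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $A\in\gl(V)$ be nilpotent and let $B\in\clie'(A)$. Then $B_{(d)}^{\,q(d)}=0$
for every $d\ge1$.
\end{prop}

\begin{proof}
Write $q=q(d)$ and $d=qn$, so that $n\ne0$ in $k$. Since $A$ and $B$ commute,
\[
  (A+sB)^d=(A^q+s^qB^q)^n\equiv A^d+ns^qA^{d-q}B^q\pmod{s^{q+1}}.
\]
Since $A+sB\in\overline{\Orbit_A}$, we have $\rank(A+sB)^d\le\rank A^d$ for all
$s$. Let $v\in\ker A^d$. By Lemma \ref{lem:rank}, there is $w\in V$ with
$A^{d-q}B^qv=A^dw$. Thus
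\[
  u=B^qv-A^qw\in\ker A^{d-q}\subset\ker A^{d-1}.
\]
Now $A^d$ kills $B^qv$ and $u$, so it kills $A^qw$. This means that
$A^{q-1}w\in\ker A^{d+1}$. Therefore
\[
  B^qv=u+A(A^{q-1}w)\in\ker A^{d-1}+A\ker A^{d+1},
\]
as required.
\end{proof}

\subsection{Pencils with constant partition}

\begin{lem}\label{lem:sufficient}
Let $A$ be as in \eqref{eq:jordan}. Let $N=\bigoplus N_d\tensor1$, where
$N_d\in\End(W_d)$ and $N_d^{q(d)}=0$. For each $s\in k$ there is $g\in\GL(V)$ with
$gAg^{-1}=A+sN$ and $gNg^{-1}=N$.
\end{lem}

\begin{proof}
We may suppose that $V=W_d\tensor J_d$. With $q=q(d)$ we have $(A+sN)^q=A^q$, and
so $(A+sN)^d=0$. Define
\[
  g(w\tensor z^i)=(A+sN)^i(w\tensor1)\qquad(w\in W_d,\ 0\le i<d).
\]
The right side is $w\tensor z^i$ plus terms of lower degree in $z$, so $g$ is
invertible. It commutes with $N$, and $gA=(A+sN)g$ because $(A+sN)^d=0$.
\end{proof}

\subsection{The main theorem}

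\begin{theorem}\label{thm:GL}
Let $K$ be any field, and let $X,Y\in\gl(V)(K)$ be commuting nilpotent elements.
Let $A=X+tY$, or more generally let $A=aX+bY$ with $(a:b)$ in the set $\U$ of
\eqref{eq:U}. Form the spaces $V_{(d)}$ with respect to $A$.
\begin{enumerate}
\item $X_{(d)}^{\,q(d)}=Y_{(d)}^{\,q(d)}=0$ for every $d$.
\item If no part of the partition of $A$ is both repeated and divisible by $p$,
then $X,Y\in\Lie R_uC(A)$.
\end{enumerate}
Conversely, let $\lambda$ be a partition of $\dim V$ in which $d$ has multiplicity
$r_d$, and let $N_d\in\gl_{r_d}(K)$ satisfy $N_d^{q(d)}=0$. Then there is a pair
$X,Y$ as above such that $A=X+tY$ has partition $\lambda$ and $Y_{(d)}$ is similar
to $N_d$ for every $d$.
\end{theorem}

Since $A_{(d)}=0$, one has $X_{(d)}=-tY_{(d)}$ when $A=X+tY$. So the converse
describes $X$ as well as $Y$. Here is an illustration of (1).

\begin{example}
Let $V(K)$ be a quotient of $K[x,y]$ on which $X=x$ and $Y=y$ act nilpotently, and
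put $A=X+tY$. Then $V/AV$ is a cyclic $k[y]$-module, and so is its subquotient
\[
  V_{(d)}\simeq(\ker A^d+AV)/(\ker A^{d-1}+AV).
\]
By (1), $A$ has at most $q(d)$ Jordan blocks of size $d$. This bound is attained
for $K[x,y]/(x^d,y^{q(d)})$, by Lemma \ref{lem:sufficient}. For tensor products of
two Jordan blocks, the consequence that repeated parts are divisible by $p$ is
known; see \cite{GPX}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
By Lemma \ref{lem:maximal}(1) and Proposition \ref{prop:generic}(1), we have
$X,Y\in\clie'(A)$. So (1) follows from Proposition \ref{prop:necessary}.

Under the hypothesis of (2), each $d$ satisfies $q(d)=1$ or $\dim V_{(d)}\le1$. In
either case (1) gives $X_{(d)}=Y_{(d)}=0$. Now use \eqref{eq:radical}.

For the converse, identify $V(K)$ with $\bigoplus_dK^{r_d}\tensor K[z]/(z^d)$, and
put $X=\bigoplus1\tensor z$ and $Y=\bigoplus N_d\tensor1$. By Lemma
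\ref{lem:sufficient}, the pair $(X+tY,Y)$ is conjugate to $(X,Y)$. The assertion
follows.
\end{proof}

\begin{rem}
By Lemma \ref{lem:maximal}(1), statements (1) and (2) hold for all elements of any
space $\elie$ of commuting nilpotent matrices, with $A\in\elie^\circ$.

For instance, let $V$ be a module for an elementary abelian $p$-group, which is
the setting in which Question \ref{question} arose. Let $\elie$ be the image of
the augmentation ideal. Then $A^p=0$, and the group acts trivially on $V_{(d)}$
for every $d<p$. This holds whether or not $A$ has blocks of size $p$, whereas the
hypothesis $A^{p-1}=0$ excludes such blocks.
\end{rem}

\section{Simple groups in very good characteristic}

In this section $G$ is simple, $p$ is very good, and $A\in\glie$ is nilpotent. The
notation $S,L,\chi,M,\mlie$ is that of \S\ref{sub:background-simple}. Central
isogenies are now separable, so by Lemma \ref{lem:change}(2) we may choose the
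isogeny type of $G$ freely.

\subsection{Reduction to weight zero}

Let $\D(A)$ be the image of $\clie'(A)$ under the projection $\clie(A)\to\mlie$
with kernel $\rlie(A)$. This set is $M$-stable, and $\clie'(A)\subset\rlie(A)$ if
and only if $\D(A)=0$. The contraction arguments in the next proof appear in
\cite[\S2.1]{Pr} and \cite[Lemma 2.1]{LNS}.

\begin{lem}\label{lem:contract}
For $N\in\mlie$, the following are equivalent:
\begin{enumerate}
\item $N\in\D(A)$,
\item $N\in\clie'(A)$,
\item $N$ is nilpotent and $\dim\Orbit_{A+N}\le\dim\Orbit_A$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\in k^\times$, the operator $\sigma_s=s^{-2}\Ad(\chi(s))$ fixes $A$ and
preserves each nilpotent orbit.

Assume (1). Choose $B=\sum_{i\ge0}B_i\in\clie'(A)$ with $B_i$ of weight $i$ and
$B_0=N$. For $c\in k$,
\[
  \sigma_s(A+cs^2B)=A+c\sum_is^iB_i\in\overline{\Orbit_A}.
\]
The right side lies in $\overline{\Orbit_A}$ for $s=0$ as well, which gives (2).
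Plainly (2) implies (1) and (3).

Assume (3). Since $\sigma_s(A+N)=A+s^{-2}N$, the line $A+kN$ lies in
$\overline{\Orbit_{A+N}}$. In particular $A$ does. The inequality in (3) then
forces $\Orbit_{A+N}=\Orbit_A$, whence (2).
\end{proof}

Next recall the Dynkin index. For a maximal torus $T$ of $G$, let $Q$ be the Weyl
group invariant quadratic form on $X_*(T)\tensor\mathbf{Q}$ with
$Q(\alpha^\vee)=1$ for the long roots $\alpha$. By conjugation, $Q(\gamma)$ is
defined for every cocharacter $\gamma$ of $G$. The \emph{index} of a simple
subgroup $H\subset G$ is
\[
  j(H)=Q(\beta^\vee),\qquad\beta\text{ a long root of }H.
\]
It is a positive integer, because a homomorphism $\SL_2\to G$ lifts to the simply
connected cover and $Q$ is integral on the coroot lattice.

\subsection{Classical groups}

\begin{prop}\label{prop:classical}
Let $G$ be $\SL(V)$, $\SP(V)$, or $\SO(V)$, with $\dim V\ge5$ in the last case.
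\begin{enumerate}
\item $\D(A)=\{\bigoplus N_d\tensor1\in\mlie\mid N_d^{q(d)}=0\text{ for all }d\}$.
\item If $H$ is a simple factor of $G_d$, then $q(j(H))=q(d)$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\clie'(A)$ formed in $G$ is contained in the one formed in $\GL(V)$. So
the inclusion $\subset$ in (1) follows from Lemma \ref{lem:contract} and
Proposition \ref{prop:necessary}. If $N$ belongs to the right side, then $A+N$ has
the same partition as $A$ by Lemma \ref{lem:sufficient}. The two $G$-orbits
therefore have the same dimension, and $N\in\D(A)$ by Lemma \ref{lem:contract}.

For (2), let $\nu_V(\gamma)$ be the sum of the squares of the weights of a
cocharacter $\gamma$ on $V$. On the coroot of a long root, the value for the
natural module is $2$ for $\SL$ and $\SP$, is $4$ for $\SO_n$ with $n\ge4$, and is
$8$ for $\SO_3$. Hence $Q=\nu_V/2$ for $\SL(V)$ and $\SP(V)$, and $Q=\nu_V/4$ for
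$\SO(V)$. For a cocharacter $\gamma$ of $G_d$ we have
$\nu_V(\gamma)=d\,\nu_{W_d}(\gamma)$. So $j(H)=d$ for $\SL(V)$. In the other cases
$j(H)/d$ is an integral power of $2$, and $p\ne2$.
\end{proof}

\subsection{Exceptional groups}

Let $G$ have exceptional type. Thus $p=0$ or $p\ge5$, and $p\ne5$ in type $\tE_8$.
The Killing form $\kappa$ of $\glie$ is then non-degenerate \cite[I.5.3]{SS}.

For a root $\beta$ of $M$ relative to $S$, let $e_\beta,h_\beta,f_\beta\in\mlie$
be the images of the standard basis of $\sllie_2$ under the corresponding
homomorphism $\SL_2\to M$. By invariance of $\kappa$,
\[
  2\kappa(e_\beta,f_\beta)=\kappa(h_\beta,h_\beta)
  =\sum_\alpha\langle\alpha,\beta^\vee\rangle^2=4h^\vee Q(\beta^\vee)
  \quad\text{in }k.
\]
Here $\alpha$ runs over the roots of $G$, and $h^\vee\in\{4,9,12,18,30\}$ is the
dual Coxeter number, which is non-zero in $k$. If $\beta$ belongs to the simple
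factor $H$ of $M$, then $Q(\beta^\vee)/j(H)\in\{1,2,3\}$. Consequently
\begin{equation}\label{eq:kappa}
  \kappa(e_\beta,f_\beta)=0\iff p\mid j(H).
\end{equation}

\begin{lem}\label{lem:tangent}
Every $N\in\D(A)$ has the form $\sum_HN_H$, where $H$ runs over the simple factors
of $M$ with $p\mid j(H)$ and $N_H\in\Lie H$ is nilpotent.
\end{lem}

\begin{proof}
By Lemma \ref{lem:contract}, $N$ is nilpotent. After conjugating by $M$, we may
write $N=\sum_{\beta>0}c_\beta e_\beta$. The line $A+kN$ lies in
$\overline{\Orbit_A}$, so $N$ belongs to the tangent space $[\glie,A]$; compare
\cite[\S3.1]{Pr}. This space is orthogonal to $\clie(A)$. Hence
\[
  0=\kappa(N,f_\beta)=c_\beta\,\kappa(e_\beta,f_\beta)
\]
for every $\beta>0$, and \eqref{eq:kappa} gives the result.
\end{proof}

\begin{lem}\label{lem:four}
The group $M$ has a simple factor $H$ with $p\mid j(H)$ exactly when the type of
$G$, the characteristic, and the Bala--Carter label of $A$ form one of the triples
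\begin{equation}\label{eq:four}
  (\tE_7,5,\tA_4+\tA_2),\quad(\tE_7,7,\tA_6),\quad
  (\tE_8,7,\tA_6+\tA_1),\quad(\tE_8,7,\tA_6).
\end{equation}
In each case $H$ is unique and of type $\tA_1$, and $q(j(H))=p$.
\end{lem}

\begin{proof}
Suppose that $p\mid j(H)$, and let $\beta$ be a root of $H$. For
$x\in\slie=\Lie S$, \eqref{eq:kappa} gives
$\kappa(x,h_\beta)=d\beta(x)\kappa(e_\beta,f_\beta)=0$. Also $h_\beta\ne0$, since
$d\beta(h_\beta)=2$. Thus $\slie\cap\slie^\perp\ne0$.

Choose a maximal torus $T$ of $L$ and simple roots for $G$ such that $L$
corresponds to a subset $I$ of them. The differentials of the simple roots are
linearly independent, so $\slie$ is the common kernel in $\tlie=\Lie T$ of the
$d\alpha$ with $\alpha\in I$. The form $\kappa$ is non-degenerate on $\tlie$, and
it identifies $d\alpha$ with a non-zero multiple of $h_\alpha=d\alpha^\vee(1)$.
Hence $\tlie\cap\slie^\perp$ is spanned by the $h_\alpha$ with $\alpha\in I$. A
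non-zero combination of these is therefore killed by all $d\alpha$ with
$\alpha\in I$. In other words, the Cartan matrix of $L$ is singular modulo $p$.

The Cartan determinant is $n+1$ in type $\tA_n$ and at most $4$ in the other
irreducible types. So $L$ has a component $\tA_n$ with $p\mid n+1$. The Dynkin
diagrams leave the eight possibilities below, each a single class of Levi
subgroups. All components of $L$ have type $\tA$, so $A$ is regular in $\Lie L$,
and its label is the type of $L$. The type of $M$ is taken from
\cite[\S22.1]{LS}; $T_i$ denotes a torus of dimension $i$.
\[
\begin{array}{c|c|l|l}
p & G & L & M\\ \hline
5 & \tE_6 & \tA_4 & \tA_1T_1\\
5 & \tE_6 & \tA_4+\tA_1 & T_1\\
5 & \tE_7 & \tA_4 & \tA_2T_1\\
5 & \tE_7 & \tA_4+\tA_1 & T_2
\end{array}
\qquad\quad
\begin{array}{c|c|l|l}
p & G & L & M\\ \hline
5 & \tE_7 & \tA_4+\tA_2 & \tA_1\\
7 & \tE_7 & \tA_6 & \tA_1\\
7 & \tE_8 & \tA_6+\tA_1 & \tA_1\\
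7 & \tE_8 & \tA_6 & \tA_1\tA_1
\end{array}
\]

In two rows of the left table, $M$ has no simple factor. In the other two, $L$
lies in a Levi subgroup of type $\tA_4+\tA_1$ or $\tA_4+\tA_2$ respectively. The
second simple factor of that subgroup centralizes $(L,L)$, hence also $A$ and
$\chi$. It is therefore the simple factor of $M$, and its index is $1$. This
excludes the left table.

In the first three rows of the right table, $M=H$, and $I$ omits just one simple
root. Let $\varpi$ be the corresponding fundamental coweight. Then
$\beta^\vee=m\varpi$ for an integer $m$. Since $\beta$ is the restriction to $S$
of a root $\alpha$ of $G$, we have $2=m\langle\alpha,\varpi\rangle$, so $m$
divides $2$. Now $2Q(\varpi)$ is a diagonal entry of the inverse Cartan matrix. By
Cramer's rule, it is the Cartan determinant of $L$ divided by that of $G$. Its
values in the three rows are $15/2$, $7/2$ and $14$. Hence $j(H)=m^2Q(\varpi)$ has
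$p$-part $p$.

In the last row, $(L,L)$ lies in the derived group $G_1$ of a Levi subgroup of
type $\tE_7$, and $\chi$ is associated with $A$ in $G_1$ as well. So $M$ contains
the subgroup $H_1\subset G_1$ found in the second row. It also contains the root
subgroup $H_2$ of type $\tA_1$ which centralizes $G_1$. These must be its two
simple factors. The form $Q$ of $G$ restricts to that of $G_1$, so
$q(j(H_1))=7$, while $j(H_2)=1$.
\end{proof}

\begin{prop}\label{prop:exceptional}
In the cases \eqref{eq:four}, $\D(A)$ is the set of all nilpotent elements of
$\Lie H\simeq\sllie_2$, with $H$ as in Lemma \ref{lem:four}. In all other cases,
$\D(A)=0$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:tangent} and \ref{lem:four}, it remains to show in the cases
\eqref{eq:four} that each nilpotent $N\in\Lie H$ lies in $\clie'(A)$. The fourth
case follows from the second, applied to the subgroup $G_1$.

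In the first three cases, every component of $L$ has type $\tA_n$ with $n<p$, so
$A^{[p]}=0$. Also $N^{[p]}=0$ and $[A,N]=0$. Thus $\ad(A+N)^p=0$, and counting
Jordan blocks gives
\[
  \dim C(A+N)=\dim\ker\ad(A+N)\ge\lceil(\dim\glie)/p\rceil.
\]
The three values of this bound are
\[
  \lceil133/5\rceil=27,\qquad133/7=19,\qquad\lceil248/7\rceil=36.
\]
The three orbits $\Orbit_A$ have dimensions $106$, $114$ and $212$
\cite[\S22.1]{LS}, so in each case the bound equals $\dim C(A)$. Hence
$\dim\Orbit_{A+N}\le\dim\Orbit_A$, and Lemma \ref{lem:contract} applies.
\end{proof}

This count reflects the known fact that these three orbits are dense in the
restricted nullcone $\{B\in\glie\mid B^{[p]}=0\}$; see \cite{CLNP}.

\subsection{The theorem for simple groups}

If $q$ is a power of $p$, write $N^{[q]}$ for the iterated $p$-operation, with
$N^{[1]}=N$ in every characteristic.

\begin{theorem}\label{thm:simple}
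Let $G$ be simple, let $p$ be very good, and let $A\in\glie$ be nilpotent. Let
$H_1,\dots,H_r$ be the simple factors of $M$, and put $q_i=q(j(H_i))$.
\begin{enumerate}
\item The image of $\clie'(A)$ in $\mlie=\clie(A)/\rlie(A)$ is
\[
  \{N_1+\dots+N_r\mid N_i\in\Lie H_i,\ N_i^{[q_i]}=0\}.
\]
\item This image is non-zero precisely in the following cases, where $r_d$ is the
multiplicity of $d$ in the partition of $A$ on the natural module:
\begin{itemize}
\item type $\tA$: $r_d\ge2$ for some multiple $d$ of $p$;
\item types $\tB,\tD$: $r_d\ge3$ for some odd multiple $d$ of $p$, or $r_d\ge2$
for some even multiple $d$ of $p$;
\item type $\tC$: $r_d\ge2$ for some odd multiple $d$ of $p$, or $r_d\ge3$ for
some even multiple $d$ of $p$;
\item the four exceptional cases \eqref{eq:four}.
\end{itemize}
\item Let $X,Y\in\glie(K)$ be commuting nilpotent elements. If the orbit of $X+tY$
is not listed in \textup{(2)}, then $X,Y\in\Lie R_uC(aX+bY)$ for every
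$(a:b)\in\U$, and in particular for $(1:t)$. If $K$ is algebraically closed, each
listed orbit contains an element $X+tY$ for which this fails at $(1:t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the classical types, a nilpotent element of $\mlie$ is uniquely a sum of
nilpotent elements of the $\Lie H_i$, and the $p$-operation is computed term by
term. So (1) follows from Proposition \ref{prop:classical}. In the exceptional
types, it follows from Lemma \ref{lem:four} and Proposition
\ref{prop:exceptional}, since an element $N\in\sllie_2$ is nilpotent if and only
if $N^{[p]}=0$.

Root vectors are killed by the $p$-operation. So the set in (1) is non-zero if and
only if some $q_i>1$. The groups $\SL(W)$ and $\SP(W)$ have a simple factor if and
only if $\dim W\ge2$, and $\SO(W)$ has one if and only if $\dim W\ge3$. With
Proposition \ref{prop:classical}(2) and Lemma \ref{lem:four}, this gives (2).
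Finally, (3) follows from Proposition \ref{prop:generic} and Remark
\ref{rem:translate}.
\end{proof}

\section{Arbitrary reductive groups}

We now drop all assumptions on $p$. In bad characteristic, a regular nilpotent
element need not be tangent to its own centralizer. This goes back to Springer
\cite[\S5]{Sp}. Only the rank two cases are needed here, and I include a proof.

\begin{lem}\label{lem:rank-two}
Property \PropR{} fails if $G$ is simple of type $\tB_2$ and $p=2$, or of type
$\tG_2$ and $p\in\{2,3\}$.
\end{lem}

\begin{proof}
Let $TU$ be a Borel subgroup, with short simple root $\alpha$ and long simple root
$\beta$. Take root vectors $e_\gamma$ from a Chevalley basis, and put
$A=e_\alpha+e_\beta$. Since $A\in\clie'(A)$, it suffices to show that
$A\notin\rlie(A)$.

Suppose that $g=u\dot wb$, in Bruhat form, centralizes $A$. Then
$\Ad(\dot wb)A\in\Lie U$. As $\Ad(b)A$ has non-zero components in both simple root
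spaces, $w\alpha$ and $w\beta$ are positive, so $w=1$. Hence $C(A)\subset TU$ and
$R_uC(A)\subset U$.

Let $U'$ be generated by the positive root groups other than that of $\alpha$, and
put $\ulie'=\Lie U'$. Let $\ulie''$ be the sum of the root spaces in which $\beta$
has coefficient at least $2$. Then $\ulie'/\ulie''$ has the basis
$v_i=e_{i\alpha+\beta}$, where $0\le i\le2$ in type $\tB_2$ and $0\le i\le3$ in
type $\tG_2$. In particular, $v_p$ is one of these vectors. With suitable signs,
\[
  [e_\alpha,v_{i-1}]=iv_i,\qquad\Ad(x_\alpha(s))v_0=\sum_is^iv_i.
\]
The group $U'$ acts trivially on $\ulie'/\ulie''$. For $u'\in U'$ we also have
$\Ad(u')e_\alpha\in e_\alpha+[e_\alpha,\ulie']+\ulie''$, as one checks on root
groups. So for $u=u'x_\alpha(s)$,
\[
  \Ad(u)A\in e_\alpha+\sum_is^iv_i+[e_\alpha,\ulie']+\ulie''.
\]
Since $[e_\alpha,v_{p-1}]=0$, the coefficient of $v_p$ in $\Ad(u)A$ is $s^p$. If
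$u$ centralizes $A$, it follows that $s=0$. Thus $R_uC(A)\subset U'$, whereas
$A\notin\ulie'$.
\end{proof}

For $p=0$, property \PropR{} always holds, by Theorem \ref{thm:simple} and Lemma
\ref{lem:change}. For $p>0$ the answer is as follows.

\begin{theorem}\label{thm:all}
Let $G$ be a connected reductive group, and let $p>0$. Then $G$ satisfies \PropR{}
if and only if
\begin{itemize}
\item[(a)] $p$ does not divide the order of the fundamental group of $(G,G)$, and
\item[(b)] each irreducible component of the root system of $G$ satisfies the
following inequality:
\[
\begin{array}{l|l}
\tA_n\ (n\ge1) & 2p>n+1\\
\tB_n\ (n\ge3) & 3p>2n+1\\
\tC_n\ (n\ge2) & p>n
\end{array}
\qquad\quad
\begin{array}{l|l}
\tD_n\ (n\ge4) & 3p>2n\\
\tG_2,\ \tF_4,\ \tE_6 & p\ge5\\
\tE_7,\ \tE_8 & p\ge11.
\end{array}
\]
\end{itemize}
If \textup{(a)} and \textup{(b)} hold, then $X,Y\in\Lie R_uC(X+tY)$ for all
commuting nilpotent $X,Y\in\glie(K)$, and likewise for $aX+bY$ with $(a:b)\in\U$.
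If one of them fails and $K$ is algebraically closed, there is such a pair which
is not contained in $\Lie R_uC(X+tY)$.
\end{theorem}

\begin{proof}
The last two assertions follow from the first, by Proposition \ref{prop:generic}
and Remark \ref{rem:translate}.

We begin by showing that \PropR{} is equivalent to (b) when $G$ is simple and
simply connected. For $\SL(V)$ we may work in $\GL(V)$, by Lemma
\ref{lem:change}(1). By \eqref{eq:radical}, Proposition \ref{prop:necessary} and
Lemma \ref{lem:sufficient}, \PropR{} fails exactly when some partition of $\dim V$
has a repeated part divisible by $p$. This means that $\dim V\ge2p$.

In the other types, suppose first that $p$ is good, and use Theorem
\ref{thm:simple}(2). For $\SP(V)$, a listed partition requires $\dim V\ge2p$, and
$(p,p,1,\dots,1)$ is then such a partition. For $\SO(V)$, a listed partition
requires $\dim V\ge3p$, and $(p,p,p,1,\dots,1)$ is then such a partition. In the
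exceptional types, \PropR{} fails just for $\tE_7$ with $p=5,7$ and for $\tE_8$
with $p=7$. All of this agrees with (b).

If $p$ is bad then (b) fails, and we must show that \PropR{} fails too. Type
$\tG_2$ is covered by Lemma \ref{lem:rank-two}. Otherwise $G$ has a Levi subgroup
of one of the following types:
\begin{itemize}
\item for $p=2$, type $\tB_2$ in $\tB_n,\tC_n,\tF_4$, and type $\tA_3$ in
$\tD_n,\tE_n$;
\item for $p=3$, type $\tC_3$ in $\tF_4$, and type $\tA_5$ in $\tE_n$;
\item for $p=5$, type $\tE_7$ in $\tE_8$.
\end{itemize}
We have seen that \PropR{} fails for the simply connected groups of these types.
So it fails for $G$, by Lemma \ref{lem:change}.

Now let $G$ be arbitrary. By Lemma \ref{lem:change}(1), we may suppose that $G$ is
semisimple. Let $\pi:\widetilde G\to G$ be its simply connected cover. We have
shown that $\widetilde G$ satisfies \PropR{} if and only if (b) holds, and (a)
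says that $\pi$ is separable. By Lemma \ref{lem:change}(2), it only remains to
disprove \PropR{} when (b) holds and $\ker d\pi\ne0$.

Under (b), the only simple factors of $\widetilde G$ whose scheme-theoretic centre
has order divisible by $p$ are copies of $\SL_p$. Let $\SL_p^r$ be their product.
Then $\ker d\pi$ contains a non-zero tuple of scalar matrices
$(c_1,\dots,c_r)\in\sllie_p^r$. We use the familiar operators $\partial=d/dz$ and
$z$ on $J_p$. They are regular nilpotent, and $[\partial,z]=1$. Put
\[
  \widetilde A=(\partial,\dots,\partial),\qquad
  \widetilde B=(c_1z,\dots,c_rz).
\]
Then $0\ne[\widetilde A,\widetilde B]\in\ker d\pi$, so $A=d\pi\widetilde A$ and
$B=d\pi\widetilde B$ are commuting nilpotent elements of $\Lie\pi(\SL_p^r)$. The
orbit of $\widetilde A$ is dense among the nilpotent elements of $\sllie_p^r$. By
Lemma \ref{lem:change}(2), the orbit of $A$ is dense among those of
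$\Lie\pi(\SL_p^r)$. Hence $B\in\clie'(A)$.

If $B$ belonged to $\rlie(A)=d\pi(\rlie(\widetilde A))$, the injectivity of $d\pi$
on nilpotent elements would give $\widetilde B\in\rlie(\widetilde A)$. This is
impossible, since $[\widetilde A,\widetilde B]\ne0$. So \PropR{} fails.
\end{proof}

\begin{rem}
When $p$ is good and (a) holds, Lemma \ref{lem:change} and Theorems \ref{thm:GL}
and \ref{thm:simple} answer Question \ref{question} orbit by orbit. In the
remaining cases, Theorem \ref{thm:all} shows that counterexamples exist, but I
have not determined all the orbits on which they occur.
\end{rem}

\end{document}
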